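\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath}
\usepackage{mathtools}
\usepackage{amssymb}

\DeclareMathOperator{\rank}{rank}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[A power saving for the congruent number curves]{A power saving for integral points on the congruent number curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{elliptic curve, quadratic twist, integral point, Pell equation}

\begin{document}
\begin{abstract}
We give a short proof that the curves $\E_D:y^2=x^3-D^2x$, for positive squarefree $D\leq N$, have $O(N^{7/8+\epsilon})$ non-torsion integral points between them. This implies Chan's bound $O(N(\log N)^{-1/4+\epsilon})$. The argument combines two elementary counts with a lower bound for simultaneous linear forms in logarithms.
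\end{abstract}

\maketitle

\section{Introduction}
Let $E:y^2=x^3+Ax+B$ be an elliptic curve with $A,B\in\Z$. Each of its quadratic twists
\[E_D:y^2=x^3+AD^2x+BD^3\]
has finitely many integral points. Those with $y=0$ come from the $2$-torsion of $E$ and occur on every twist, so we leave them out and put
\begin{align*}
E_D^*(\Z)&\coloneqq\{(x,y)\in\Z^2:y^2=x^3+AD^2x+BD^3,\ y\neq0\},\\
\D_N&\coloneqq\{D\in\Z:1\leq D\leq N,\ D\text{ squarefree}\}.
\end{align*}
A conjecture of Granville~\cite{Granville}, adapted to this model by Chan~\cite{Chan}, predicts that $E_D^*(\Z)$ is non-empty for only about $N^{1/2}$ of the $D\in\D_N$.

This paper concerns the congruent number curves
\[\E_D:y^2=x^3-D^2x,\]
for which $\E_D^*(\Z)$ is exactly the set of non-torsion integral points. Chan proved that the average size of this set is zero.

\begin{theorem}[Chan~\cite{Chan}]\label{thm:Chan}
Let $\epsilon>0$. Then
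\[\sum_{D\in\D_N}\#\E_D^*(\Z)\ll_\epsilon N(\log N)^{-\frac14+\epsilon}.\]
\end{theorem}

Her proof attaches a binary quartic form to each point and lowers its discriminant. It draws on Heath-Brown's character sum analysis of the $2$-Selmer groups~\cite{HB1,HB2}, bounds for $\#\E_D(\Z)$ in terms of the rank, bounds for Thue inequalities, the reduction theory of quartic forms, and Le Boudec's count of points of small height~\cite{LeBoudec}.

Browning and Chan~\cite{BC} developed this method for an arbitrary $E$, and showed that $E_D^*(\Z)$ is empty for all but $O(N(\log N)^{-1/8+\epsilon})$ twists. When $E$ has exactly one rational point of order $2$, their result assumes a conjectural bound for the height of integral points. Choi~\cite{Choi} has recently proved such a bound for twists of analytic rank one, using the Gross--Zagier formula and linear forms in elliptic logarithms. In these estimates the saving is a power of $\log N$.

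We give a much shorter proof of Theorem~\ref{thm:Chan}, which also saves a power of $N$.

\begin{theorem}\label{thm:main}
Let $\epsilon>0$. Then
\[\sum_{D\in\D_N}\#\E_D^*(\Z)\ll_\epsilon N^{\frac78+\epsilon}.\]
\end{theorem}

The proof uses none of the tools listed above. Its one deep input is Theorem~\ref{thm:logs}, a general inequality for logarithms of algebraic numbers that goes back to Loxton~\cite{Loxton}. Some input of this kind is to be expected, since Theorem~\ref{thm:Chan} already contains the finiteness of $\E_D(\Z)$. Beyond it we need only textbook facts about real quadratic fields, plane lattices and the divisor function.

Higher moments follow at once. Silverman~\cite[Theorem~A]{Silverman} gives $\#\E_D(\Z)\ll C^{\rank\E_D(\Q)}$ for an absolute constant $C$. By $2$-descent the rank is at most $2\omega(D)+2$, where $\omega(D)$ counts the primes dividing $D$. Hence $\#\E_D(\Z)\ll_\epsilon D^\epsilon$, and Theorem~\ref{thm:main} has the following consequence.

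\begin{corollary}
Let $\epsilon>0$ and $\ell>0$. Then
\[\sum_{D\in\D_N}(\#\E_D^*(\Z))^\ell\ll_{\epsilon,\ell}N^{\frac78+\epsilon}.\]
\end{corollary}

The proof of Theorem~\ref{thm:main} runs as follows. In Section~\ref{sec:descent} we write $x/D=u/v$ in lowest terms, and let $a_1,a_2,a_3$ be the squarefree parts of $u-v,u,u+v$. Their product $m$ is essentially $\gcd(x,D)$, and $mv\leq4N$. Any two of the $a_i$ give a Pell equation. In Section~\ref{sec:height} we use the three equations together to show that $\log u\ll R^{1/2}N^\epsilon$, where $R\ll mN^\epsilon$ is the product of the three regulators. In Section~\ref{sec:small} we treat small $m$ by fixing $(a_1,a_2,a_3)$, which turns the solutions into well-spaced points on a circle. In Section~\ref{sec:large} we treat large $m$ by keeping just one of the Pell equations. A point is then almost determined by $v$, two of the $a_i$, and the exponent of a fundamental unit. The height bound shows that, for at least one of the three equations, this exponent is smaller than the discarded coefficient by a factor of about $m^{1/6}$. This is the source of the saving.

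Several of the steps have precedents. The descent is the classical one, used in~\cite[Section~2]{HB1} and~\cite[Section~4]{Chan}. Browning and Chan~\cite{BC} also separate the points by the size of $\gcd(x,D)$, and height bounds are used to count twists in~\cite{BC,Choi}. Linear forms in logarithms were applied to simultaneous Pell equations by Baker and Davenport~\cite{BD}. Bennett~\cite{Bennett} applied them to our system with $v=1$, and Bugeaud~\cite{Bugeaud} to pairs of Pell equations with arbitrary right-hand sides. What we add is the use of two linear forms at once, together with the choice of equation in Section~\ref{sec:large}. A single linear form would give $R^{2/3}$ in place of $R^{1/2}$, and that section would then save nothing.

Throughout, $N\geq3$. Implied constants depend at most on $\epsilon$, which we rescale without comment.

\section{Descent to three Pell equations}\label{sec:descent}
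Let $u,v$ be coprime integers with $v\geq1$ and $(u-v)u(u+v)>0$. There is a unique way to write
\begin{equation}\label{eq:descent}
u-v=a_1z_1^2,\qquad u=a_2z_2^2,\qquad u+v=a_3z_3^2
\end{equation}
with squarefree integers $a_i$ and positive integers $z_i$.

\begin{definition}
We call $(a_1,a_2,a_3)$ the \emph{type} of $(u,v)$, and put $m\coloneqq a_1a_2a_3>0$. Let $\cP_N$ be the set of pairs $(u,v)$ as above for which $mv\leq4N$.
\end{definition}

\begin{lemma}\label{lemma:pairs}
We have
\[\sum_{D\in\D_N}\#\E_D^*(\Z)\leq2\,\#\cP_N.\]
Every $(u,v)\in\cP_N$ satisfies $u>v$ or $-v<u<0$, and in the second case $m\leq(4N)^{3/4}$.
\end{lemma}
\begin{proof}
Given $D\in\D_N$ and $(x,y)\in\E_D^*(\Z)$, put $g=\gcd(x,D)$, $x=gu$ and $D=gv$. Then
\[(u-v)u(u+v)=g\,(y/g^2)^2,\]
so the left side is positive with squarefree part $g$. Thus $(u,v)$ determines $g$, $D$ and $x$, and it determines $y$ up to sign. Since $u$ is coprime to $u\pm v$ and $\gcd(u-v,u+v)\leq2$, we have $m\in\{g,4g\}$. Hence $mv\leq4D\leq 4N$, which proves the first claim.

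The two ranges for $u$ are those in which $(u-v)u(u+v)>0$. In the second, $m\leq|u|(v^2-u^2)\leq v^3$, so $m^4\leq(mv)^3\leq(4N)^3$.
\end{proof}

Now suppose that $(u,v)\in\cP_N$ and $u>v$, so that every $a_i$ is positive. Whenever the indices $i,j,k$ appear together, it is understood that $\{i,j,k\}=\{1,2,3\}$ and $i<j$. From~\eqref{eq:descent} we get three Pell equations
\begin{equation}\label{eq:Pell}
a_jz_j^2-a_iz_i^2=w_k,\qquad\text{where }(w_1,w_2,w_3)\coloneqq(v,2v,v).
\end{equation}
To the $k$-th equation we attach the field $K_k\coloneqq\Q(\sqrt{a_ia_j})\subset\R$ and its element
\begin{equation}\label{eq:xi}
\xi_k\coloneqq\left(z_i\sqrt{a_i}+z_j\sqrt{a_j}\right)^2=\left(\sqrt{u+(i-2)v}+\sqrt{u+(j-2)v}\right)^2.
\end{equation}
If $K_k$ is quadratic, let $R_k$ be its regulator, the logarithm of its fundamental unit. If $K_k=\Q$, which happens exactly when $a_i=a_j$, let $R_k=1$. Put $R\coloneqq R_1R_2R_3$.

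The regulator of a real quadratic field of discriminant $\Delta$ is at least $\log\frac{1+\sqrt5}{2}$. It is also $O(\sqrt\Delta\log\Delta)$, by the class number formula and the bound $L(1,\chi)\ll\log\Delta$. Therefore
\begin{equation}\label{eq:reg}
1\ll R_k\ll\sqrt{a_ia_j}\,\log N\qquad\text{and}\qquad 1\ll R\ll m(\log N)^3.
\end{equation}

\begin{lemma}\label{lemma:xi}
Let $(u,v)\in\cP_N$ with $u>v$, and let $k\in\{1,2,3\}$.
\begin{enumerate}
\item The number $\xi_k$ is an algebraic integer dividing $4v^2$. If $K_k\neq\Q$, then $\theta_k\coloneqq\xi_k/w_k$ has norm $1$, and $\theta_k>1$.
\item We have $u\leq\xi_k\leq8u$ and $\left|\log\frac{\xi_k}{4u}\right|\leq4v/u$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\xi_k'=(z_i\sqrt{a_i}-z_j\sqrt{a_j})^2$. Both $\xi_k$ and $\xi_k'$ are integers of $K_k$, and they are conjugate if $K_k\neq\Q$. We have $\xi_k>\xi_k'$, and $\xi_k\xi_k'=w_k^2$ by~\eqref{eq:Pell}. This gives (1).

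For (2), put $t=v/u\in(0,1)$. Then $\xi_k=u\sigma^2$, where $\sigma$ is the sum of two of $\sqrt{1-t}$, $1$, $\sqrt{1+t}$. Thus $1\leq\sigma\leq2\sqrt2$, and $|\log(\sigma/2)|\leq|\sigma-2|\leq2t$ because $|\sqrt{1\pm t}-1|\leq t$.
\end{proof}

\section{Bounding the height}\label{sec:height}
Write $h$ for the absolute logarithmic Weil height, and put $h^*\coloneqq\max\{2,h\}$. The following is a special case of results of Loxton~\cite{Loxton} and Gaudron~\cite[Th\'eor\`eme~2.1]{Gaudron}.

\begin{theorem}[Loxton, Gaudron]\label{thm:logs}
Let $\alpha_1,\dots,\alpha_n$ be multiplicatively independent positive elements of a number field $K\subset\R$ of degree $d$, and put $\Omega=h^*(\alpha_1)\cdots h^*(\alpha_n)$. Let $(b_{\mu\nu})$ be a $2\times n$ integer matrix of rank $2$ with all $|b_{\mu\nu}|\leq B$, and put $\Lambda_\mu=\sum_\nu b_{\mu\nu}\log\alpha_\nu$. Then
\[\log\max\{|\Lambda_1|,|\Lambda_2|\}\geq-C\,(\Omega\log\Omega)^{\frac12}\log(B\Omega),\]
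where $C$ depends only on $n$ and $d$.
\end{theorem}

In the notation of~\cite{Gaudron}, this is the case $p_0=\infty$, $s=t=2$, $\mathfrak e=e$, $\log b=d\log(eB)$ and $\log a_\nu=e\,h^*(\alpha_\nu)$. The last choice is allowed because $|\log\alpha_\nu|\leq d\,h(\alpha_\nu)$.

To apply the theorem, we express each $\theta_k$ in terms of numbers whose heights have product about $R_k$. The next lemma is a two-dimensional version of the usual construction of small fundamental $S$-units, for which see~\cite{BG}.

\begin{lemma}\label{lemma:generators}
Let $F\subset\R$ be a quadratic field with regulator $\rho$. Let $\theta>1$ be an element of $F$ of norm $1$, and let $w$ be a positive integer such that $w\theta$ is integral. Then there are $r\in\{1,2\}$, multiplicatively independent positive numbers $\alpha_1,\dots,\alpha_r\in F$ of norm $\pm1$, and integers $b_1,\dots,b_r$, such that
\[\theta=\prod_{\nu=1}^r\alpha_\nu^{b_\nu},\qquad\prod_{\nu=1}^rh^*(\alpha_\nu)\ll\rho\log(2w),\qquad|b_\nu|\ll\log(2w\theta).\]
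\end{lemma}
\begin{proof}
Let $\eta=e^\rho$ be the fundamental unit, and recall that $\rho\gg1$. If $\theta$ is a unit, take $r=1$ and $\alpha_1=\eta$.

Otherwise $\eta$ and $\theta$ generate a free abelian group of rank $2$. The map
\[\alpha=\eta^p\theta^q\longmapsto\lambda(\alpha)\coloneqq(\log\alpha,\ q\log(2w))\]
identifies this group with a lattice in $\R^2$ of determinant $\rho\log(2w)$. Every non-zero vector of the lattice has length at least $\min\{\rho,\log2\}\gg1$.

Since $w\theta^{-1}$ is conjugate to $w\theta$, the number $w^{|q|}\alpha$ is integral. Also the conjugate of $\alpha$ is $\pm\alpha^{-1}$. Hence $h(\alpha)\leq|q|\log w+\frac12|\log\alpha|$, and so
\[h^*(\alpha)\ll|\lambda(\alpha)|\qquad\text{for }\alpha\neq1.\]
Take a reduced basis $\lambda(\alpha_1),\lambda(\alpha_2)$ of the lattice, so that $|\lambda(\alpha_1)||\lambda(\alpha_2)|\leq2\rho\log(2w)$. This gives the bound for the heights. Writing $\theta=\alpha_1^{b_1}\alpha_2^{b_2}$, we find from Cramer's rule that $|b_\nu|\leq2|\lambda(\theta)|/|\lambda(\alpha_\nu)|\ll\log(2w\theta)$.
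\end{proof}

\begin{lemma}\label{lemma:height}
If $(u,v)\in\cP_N$ and $u>v$, then
\[\log u\ll R^{\frac12}(\log N)^3.\]
In particular, $\log u\ll N$.
\end{lemma}
\begin{proof}
The second bound follows from the first and~\eqref{eq:reg}. For the first we may assume that $u>4v^2$, since $v\leq4N$ and $R\gg1$. By Lemma~\ref{lemma:xi}, each $\xi_k$ then divides $4v^2$ and exceeds it, so is irrational. Hence $a_1,a_2,a_3$ are distinct, and $K_1,K_2,K_3$ are the three quadratic subfields of a biquadratic field $K\subset\R$.

Apply Lemma~\ref{lemma:generators} to each $\theta_k$, with $w=w_k$. Together with the number $2$, this produces a list of at most seven elements of $K$. We claim that they are multiplicatively independent. Any relation among them has the form $2^c\beta_1\beta_2\beta_3=1$, where $\beta_k>0$ collects the factors that came from $K_k$ and has norm $\pm1$. Taking the norm from $K$ to $\Q$ gives $c=0$. Taking the norm from $K$ to $K_k$ then gives $\beta_k^2=\pm1$. Thus every $\beta_k$ is $1$, and the relation is trivial.

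Now regard
\begin{align*}
\Lambda_1&\coloneqq\log(\xi_1/\xi_3)=\log\theta_1-\log\theta_3,\\
\Lambda_2&\coloneqq\log(\xi_2/\xi_3)=\log\theta_2-\log\theta_3+\log2
\end{align*}
as linear forms in the logarithms of the listed numbers. The coefficient matrix has rank $2$: its first row is non-zero because $\theta_1\neq1$, and only its second row involves $\log2$. Lemmas~\ref{lemma:xi} and~\ref{lemma:generators} give
\[|\Lambda_1|,|\Lambda_2|\leq\frac{8v}{u}\leq\frac4{\sqrt u},\qquad\Omega\ll R(\log N)^3,\qquad B\ll\log u.\]
Also $\log\Omega\ll\log N$ by~\eqref{eq:reg}. Theorem~\ref{thm:logs} therefore yields
\begin{equation}\label{eq:bootstrap}
\log u\ll R^{\frac12}(\log N)^2(\log N+\log\log u).
\end{equation}
Since $R\ll N^2$, this forces $\log\log u\ll\log N$. Substituting back into~\eqref{eq:bootstrap} completes the proof.
\end{proof}

\section{Points with small $\gcd(x,D)$}\label{sec:small}
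When $m$ is small there are few types, and we count the pairs of each type by a gap principle of the usual kind.

\begin{lemma}\label{lemma:type}
The number of pairs in $\cP_N$ of any given type is $O(\sqrt{N/m}\,\log N)$.
\end{lemma}
\begin{proof}
Put $V=4N/m$, so that $1\leq v\leq V$ for every pair of this type. Below, $(u,v)$ and $(u',v')$ are distinct pairs of this type, and primed letters refer to the second pair. By coprimality, $u/v\neq u'/v'$.

First suppose that $a_2<0$, so that $-v<u<0$. The point
\[P=\left(\sqrt{\frac{-2u}{v-u}},\ \sqrt{\frac{v+u}{v-u}}\right)\]
lies on the unit circle and determines $u/v$. Expanding $|P-P'|^2=2-2P\cdot P'$ and using~\eqref{eq:descent}, we get
\[\sqrt{(v-u)(v'-u')}\,|P-P'|^2=2|a_1|z_1z_1'-4|a_2|z_2z_2'-2a_3z_3z_3'.\]
The left side is positive and the right side is an integer. Hence $|P-P'|\geq(2V)^{-1/2}$, and there are $O(\sqrt V)$ pairs.

Now suppose that $a_2>0$, so that $u>v$. This time we use the point
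\[P=\left(\sqrt{1-v/u},\ \sqrt{1+v/u}\right)\]
on the circle of radius $\sqrt2$. In the same way,
\[\sqrt{uu'}\,|P-P'|^2=4a_2z_2z_2'-2a_1z_1z_1'-2a_3z_3z_3'\]
is a positive integer. Each coordinate of $P$ is within $v/u$ of $1$, so
\begin{equation}\label{eq:spacing}
|P-P'|\geq(uu')^{-\frac14}\qquad\text{and}\qquad|P-(1,1)|\leq2V/u.
\end{equation}
The pairs with $U\leq u<2U$ thus give points at least $(2U)^{-1/2}$ apart on an arc of length $\ll\min\{1,V/U\}\leq\sqrt{V/U}$. There are $O(\sqrt V)$ such points. Summing over powers of two $U$, we find $O(\sqrt V\log N)$ pairs with $u\leq(4V)^4$.

If $(4V)^4<u\leq u'$, then~\eqref{eq:spacing} gives $(uu')^{-1/4}\leq4V/u$, so $u'\geq u^3/(4V)^4>u^2$. In this range $\log u$ at least doubles from each pair to the next. Since $\log u\ll N$ by Lemma~\ref{lemma:height}, the range contains $O(\log N)$ pairs.
\end{proof}

\begin{lemma}\label{lemma:small}
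For $1\leq M\leq4N$, we have
\[\#\{(u,v)\in\cP_N:m\leq M\}\ll N^{\frac12+\epsilon}M^{\frac12}.\]
\end{lemma}
\begin{proof}
By the divisor bound, each $m$ arises from $O(N^\epsilon)$ types. Now apply Lemma~\ref{lemma:type}, and use $\sum_{m\leq M}m^{-1/2}\leq2\sqrt M$.
\end{proof}

\section{Points with large $\gcd(x,D)$}\label{sec:large}
For $(u,v)\in\cP_N$ with $u>v$, define the positive integers
\[n_k\coloneqq\left\lceil\frac{\log\xi_k}{R_k}\right\rceil,\qquad k=1,2,3.\]
The standard description of the solutions of a Pell equation shows that a pair can almost be recovered from $n_k$ and the coefficients of the $k$-th equation in~\eqref{eq:Pell}.

\begin{lemma}\label{lemma:Pell}
Fix $k$. Each value of the quadruple $(v,a_i,a_j,n_k)$ is taken by $O(N^\epsilon)$ pairs $(u,v)\in\cP_N$ with $u>v$.
\end{lemma}
\begin{proof}
The quadruple determines $K_k$. By Lemma~\ref{lemma:xi}, the ideal $(\xi_k)$ divides $(4v^2)$ in the ring of integers of $K_k$. There are at most $\tau(4v^2)^2\ll N^\epsilon$ such ideals, where $\tau$ is the divisor function.

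If $K_k=\Q$, the ideal determines $\xi_k$. Otherwise its positive generators differ by powers of the fundamental unit, so their logarithms differ by multiples of $R_k$. The ideal and $n_k$ then determine $\xi_k$. Finally, $\xi_k$ and $v$ determine $u$, because~\eqref{eq:xi} is strictly increasing in $u$.
\end{proof}

\begin{lemma}\label{lemma:large}
For $1\leq M\leq4N$, we have
\[\#\{(u,v)\in\cP_N:u>v,\ m>M\}\ll N^{1+\epsilon}M^{-\frac16}.\]
\end{lemma}
\begin{proof}
Take such a pair. Since $\xi_k\leq8u$, Lemma~\ref{lemma:height} gives $n_k\ll(1+\sqrt R/R_k)(\log N)^3$. By~\eqref{eq:reg},
\[\prod_{k=1}^3\left(1+\frac{\sqrt R}{R_k}\right)=1+\sum_{k=1}^3\frac{\sqrt R}{R_k}+\sum_{k=1}^3R_k+\sqrt R\ll\sqrt m\,(\log N)^3.\]
Hence $n_1n_2n_3\ll\sqrt m\,(\log N)^{12}$. Using $mv\leq4N$ and $m>M$, we obtain
\[\prod_{k=1}^3(v\,a_ia_jn_k)=v^3m^2n_1n_2n_3\ll N^3M^{-\frac12}(\log N)^{12}.\]
So at least one $k$ satisfies
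\[v\,a_ia_jn_k\ll NM^{-\frac16}(\log N)^4.\]
There are $O(X^{1+\epsilon})$ quadruples of positive integers with product at most $X$. The claim now follows by applying Lemma~\ref{lemma:Pell} for each of the three values of $k$.
\end{proof}

To finish, take $M=(4N)^{3/4}$. By Lemma~\ref{lemma:pairs}, every pair in $\cP_N$ with $m>M$ has $u>v$. Lemmas~\ref{lemma:small} and~\ref{lemma:large} therefore cover all of $\cP_N$, and
\[\sum_{D\in\D_N}\#\E_D^*(\Z)\leq2\,\#\cP_N\ll N^{\frac12+\epsilon}M^{\frac12}+N^{1+\epsilon}M^{-\frac16}\ll N^{\frac78+\epsilon}.\]
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:Chan}.

\begin{thebibliography}{99}

\bibitem{BD}
A.~Baker and H.~Davenport, \emph{The equations $3x^2-2=y^2$ and $8x^2-7=z^2$}, Quart. J. Math. Oxford Ser. (2) \textbf{20} (1969), 129--137.

\bibitem{Bennett}
M.~A. Bennett, \emph{On consecutive integers of the form $ax^2$, $by^2$ and $cz^2$}, Acta Arith. \textbf{88} (1999), 363--370.

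\bibitem{BC}
T.~Browning and S.~Chan, \emph{Almost all quadratic twists of an elliptic curve have no integral points}, arXiv:2401.04375.

\bibitem{Bugeaud}
Y.~Bugeaud, \emph{Effective simultaneous rational approximation to pairs of real quadratic numbers}, arXiv:1907.10253.

\bibitem{BG}
Y.~Bugeaud and K.~Gy\H{o}ry, \emph{Bounds for the solutions of unit equations}, Acta Arith. \textbf{74} (1996), 67--80.

\bibitem{Chan}
S.~Chan, \emph{The average number of integral points on the congruent number curves}, arXiv:2112.01615.

\bibitem{Choi}
S.~Choi, \emph{Moments of the number of integral points on quadratic twists of elliptic curves}, arXiv:2612.01601.

\bibitem{Gaudron}
\'E.~Gaudron, \emph{Minorations simultan\'ees de formes lin\'eaires de logarithmes de nombres alg\'ebriques}, Bull. Soc. Math. France \textbf{142} (2014), 1--62; arXiv:1004.3652.

\bibitem{Granville}
A.~Granville, \emph{Rational and integral points on quadratic twists of a given hyperelliptic curve}, Int. Math. Res. Not. IMRN (2007), no.~8, Art. ID rnm027.

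\bibitem{HB1}
D.~R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem}, Invent. Math. \textbf{111} (1993), 171--195.

\bibitem{HB2}
D.~R. Heath-Brown, \emph{The size of Selmer groups for the congruent number problem. II}, Invent. Math. \textbf{118} (1994), 331--370.

\bibitem{LeBoudec}
P.~Le Boudec, \emph{Integral points on quadratic twists and linear growth for certain elliptic fibrations}, arXiv:1308.0060.

\bibitem{Loxton}
J.~H. Loxton, \emph{Some problems involving powers of integers}, Acta Arith. \textbf{46} (1986), 113--123.

\bibitem{Silverman}
J.~H. Silverman, \emph{A quantitative version of Siegel's theorem: integral points on elliptic curves and Catalan curves}, J. Reine Angew. Math. \textbf{378} (1987), 60--100.

\end{thebibliography}

\end{document}
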